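\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U(\mathfrak g)}
\newcommand{\un}{\mathbf 1}
\newcommand{\tr}{\triangleright}
\newcommand{\BCH}{\operatorname{BCH}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dexp}{\operatorname{dexp}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The BCH-Recursion and Isospectral Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebrahimi-Fard, Lundervold, Mencattini and Munthe-Kaas solved the Lie bracket flow of a classical $R$-matrix in terms of the $\BCH$-recursion, and showed that this recursion obeys a post-Lie Magnus-type differential equation. We obtain both results by differentiating one product of two exponentials. The proof uses neither Hopf algebras nor Lie groups.
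\end{abstract}

\noindent\emph{Key words:} isospectral flow; $R$-matrix; $\BCH$-recursion; Magnus expansion; post-Lie algebra

\section{Introduction}

Many integrable systems, and several algorithms of numerical linear algebra, are described by \emph{isospectral flows}, whose solutions evolve by conjugation \cite{CN,Lax,STS2}. A large family of such flows comes from a Lie algebra $\g$ with a linear map $\pi_+\colon\g\to\g$ such that
\begin{gather}\label{mYBE}
 [\pi_+(x),\pi_+(y)]+\pi_+([x,y])=\pi_+\big([\pi_+(x),y]+[x,\pi_+(y)]\big),\qquad x,y\in\g.
\end{gather}
Equivalently, $R:=\operatorname{id}-2\pi_+$ solves the modified classical Yang--Baxter equation \cite{STS}. We call $\pi_+$ an \emph{$R$-matrix}, put $\pi_-:=\operatorname{id}-\pi_+$, and abbreviate $x_\pm:=\pi_\pm(x)$. The associated Lie bracket flow is
\begin{gather}\label{flow}
 \dot a=[a,a_+],\qquad a(0)=a_0\in\g.
\end{gather}
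In the basic example, $\pi_\pm$ are the projectors onto two complementary Lie subalgebras $\g_\pm$. The flow is then solved by a factorization. We recall this result as motivation only.

\begin{Theorem}[\cite{STS}]\label{thm:STS}
Let $G$ be a matrix Lie group with Lie algebra $\g=\g_+\oplus\g_-$, and let $G_\pm$ be the subgroups belonging to $\g_\pm$. Suppose that $e^{ta_0}=g_+(t)g_-(t)$ for smooth curves $g_\pm(t)\in G_\pm$ starting at the identity. Then $g_+(t)^{-1}a_0\,g_+(t)$ solves \eqref{flow}.
\end{Theorem}

An $R$-matrix also turns $\g$ into a \emph{post-Lie algebra}, with product $x\tr y:=-[x_+,y]$ \cite{BGN}, and the flow becomes $\dot a=a\tr a$. Ebrahimi-Fard, Lundervold, Mencattini and Munthe-Kaas used this to give an explicit formal solution for every $R$-matrix \cite[Theorem~5.4 and equation~(5.4)]{ELMM}:
\begin{gather*}
 a(t)=\exp^*(\chi)\tr a_0,\qquad \dot\chi=\dexp^{*-1}_\chi\big(\exp^*(\chi)\tr a_0\big).
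\end{gather*}
Here $\chi$ is the $\BCH$-recursion of \cite{EGM}, and $*$ is a second product on the enveloping algebra $\U$. Their proof rests on the Guin--Oudom construction \cite{ELM,OG}, which makes $(\U,*)$ a Hopf algebra acting on $\U$. It continues with a factorization of $\exp^*$ and a calculation with group-like elements. The later treatments of $\chi$ that we know of also go through the bialgebra structure of $\U$ \cite{AEM,EM,EMM,GKST,MQ,MQS}.

The aim of this note is a shorter and more elementary proof of this theorem. It comes from the identity
\begin{gather*}
 \frac{d}{dt}\big(e^{x_+}e^{x_-}\big)=e^{x_+}\dexp^*_x(\dot x)\,e^{x_-},\qquad x\in t\g[[t]],
\end{gather*}
where $\dexp^*$ is the usual series for the derivative of the exponential, formed with the double Lie bracket. For $x=\chi$ the product on the left is $e^{ta_0}$, and both assertions can be read off. We take for granted only that $\g$ embeds in $\U$ and that $\BCH$ is a Lie series. Both facts are needed already to state the theorem.

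Two remarks on the origin of the argument are in order. First, the idea of differentiating the factorization is classical. It is how Theorem~\ref{thm:STS} is proved, see \cite[Theorem~3.3]{STS2} and \cite[Section~2]{ELMM}, and this is the closest precedent. That proof separates the two logarithmic derivatives by using $\g_+\cap\g_-=0$. For a general $R$-matrix the images of $\pi_\pm$ may overlap, and the classical remedy is to integrate the double Lie algebra and its two morphisms into $\g$ to local Lie groups, see \cite[Section~4]{STS2} and \cite{JSZ}. We replace that step by the relation \eqref{intertwine} below, which yields the equation for $\chi$ at the same time. Second, the relation \eqref{intertwine} itself goes back to \cite{STS}. Its iterated form for $\pi_+$ occurs in \cite[Remark~5.5]{ELMM}, after the main theorem has been proved, in a comparison with the Magnus expansion of Casas and Iserles \cite{CI}. Our contribution is the observation that this relation, applied to both factors, already proves the theorem.

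\medskip
\emph{Outline of the paper.} Section~\ref{sect:R} proves the identity displayed above and recalls the $\BCH$-recursion. Section~\ref{sect:U} explains the notation $\exp^*$. The main theorem is stated and proved in Section~\ref{sect:flow}. Section~\ref{sect:general}, which is not needed for that proof, treats post-Lie algebras that do not come from an $R$-matrix.

Throughout, $\g$ is a Lie algebra of any dimension over a field $\mathbb K$ of characteristic zero. Linear and bilinear maps are extended coefficientwise to formal power series in $t$, and a dot denotes $d/dt$.

\section{$R$-matrices and factorization}\label{sect:R}

Let $\pi_+$ be an $R$-matrix, not necessarily a projector. The \emph{double bracket} is
\begin{gather}\label{double}
 \ad^*_x(y):=\llbracket x,y\rrbracket:=[x,y]-[x_+,y]-[x,y_+]=[x_-,y_-]-[x_+,y_+].
\end{gather}
Identity \eqref{mYBE} says that $\pi_+\llbracket x,y\rrbracket=-[x_+,y_+]$. Subtracting this from \eqref{double} gives $\pi_-\llbracket x,y\rrbracket=[x_-,y_-]$. Thus
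\begin{gather}\label{intertwine}
 \pi_\pm\circ\ad^*_x=\ad_{\mp x_\pm}\circ\,\pi_\pm .
\end{gather}
Put $\varphi(z):=(e^z-1)/z$. For a series $x$ without constant term, define
\begin{gather*}
 \dexp_x:=\varphi(\ad_x),\qquad \dexp^*_x:=\varphi(\ad^*_x),\qquad
 \dexp^{*-1}_x:=\varphi(\ad^*_x)^{-1}=\sum_{n\ge0}\frac{B_n}{n!}(\ad^*_x)^n,
\end{gather*}
with $B_n$ the Bernoulli numbers. The following formulas are classical, see for instance \cite{Magnus}.

\begin{Lemma}\label{lem:dexp}
Let $\mathcal A$ be a unital associative algebra and $u\in t\mathcal A[[t]]$. Then
\begin{gather*}
 \frac{d}{dt}e^u=\dexp_u(\dot u)\,e^u=e^u\dexp_{-u}(\dot u).
\end{gather*}
\end{Lemma}

\begin{proof}
Left and right multiplication by $u$ are commuting operators $\ell$, $r$ that raise the order in $t$, and $\ad_u=\ell-r$. By the Leibniz rule, $\frac{d}{dt}e^u=f(\ell,r)(\dot u)$, where, in $\mathbb K[[p,q]]$,
\[
 f(p,q)=\sum_{i,j\ge0}\frac{p^iq^j}{(i+j+1)!}=\frac{e^p-e^q}{p-q}=e^q\varphi(p-q)=e^p\varphi(q-p).\qedhere
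\]
\end{proof}

The next proposition is the key step.

\begin{Proposition}\label{prop:key}
Let $x\in t\g[[t]]$ and $w:=\dexp^*_x(\dot x)\in\g[[t]]$. Then, in $\U[[t]]$,
\begin{gather*}
 \frac{d}{dt}e^{x_+}=e^{x_+}w_+,\qquad \frac{d}{dt}e^{x_-}=w_-e^{x_-},\qquad
 \frac{d}{dt}\big(e^{x_+}e^{x_-}\big)=e^{x_+}w\,e^{x_-}.
\end{gather*}
\end{Proposition}

\begin{proof}
Iterating \eqref{intertwine} gives $w_\pm=\dexp_{\mp x_\pm}(\dot x_\pm)$. The first two formulas are therefore Lemma~\ref{lem:dexp} for $u=x_\pm$. The third follows from them, since $w_++w_-=w$.
\end{proof}

Write $\BCH(x,y)=\log(e^xe^y)=x+y+\overline{\BCH}(x,y)$. For $a_0\in\g$, the \emph{$\BCH$-recursion} \cite{EGM} defines $\chi=\chi(ta_0)\in t\g[[t]]$ by
\begin{gather}\label{recursion}
 \chi=ta_0+\overline{\BCH}(-\chi_+,ta_0).
\end{gather}
As $\overline{\BCH}$ is a Lie series that starts in degree two, this determines the coefficients of $\chi$ one after another. Subtracting $\chi_+$ from both sides turns \eqref{recursion} into $\chi_-=\BCH(-\chi_+,ta_0)$, that is,
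\begin{gather}\label{fact}
 e^{\chi_+}e^{\chi_-}=e^{ta_0}.
\end{gather}

\section{Post-Lie algebras and the Lie enveloping algebra}\label{sect:U}

\begin{Definition}[\cite{ML,Vallette}]\label{def:postLie}
A \emph{post-Lie algebra} is a Lie algebra $\g$ with a bilinear product $\tr$ such that each map $y\mapsto x\tr y$ is a derivation of $\g$, and
\begin{gather}\label{postLie}
 \llbracket x,y\rrbracket\tr z=x\tr(y\tr z)-y\tr(x\tr z),\qquad\text{where}\quad
 \llbracket x,y\rrbracket:=x\tr y-y\tr x+[x,y].
\end{gather}
\end{Definition}

For $x\tr y=-[x_+,y]$ this bracket is \eqref{double}, and \eqref{postLie} follows from \eqref{intertwine} and the Jacobi identity.

The theorem of \cite{ELMM} is phrased in terms of an extension of $\tr$ to $\U$ and a product $*$, both introduced in \cite{ELM}. To read it we need only the following of their defining rules. For $x\in\g$, the map $D_x\colon A\mapsto x\tr A$ is the derivation of $\U$ that extends $y\mapsto x\tr y$. Moreover, for $y\in\g$ and $A\in\U$,
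\begin{gather*}
 M_x(A):=x*A=xA+x\tr A,\qquad \un\tr y=y,\qquad (x*A)\tr y=x\tr(A\tr y).
\end{gather*}
Let $v\in t\g[[t]]$. The $*$-powers of $v$ are $v^{*n}=M_v^n(\un)$, and the last two rules give $v^{*n}\tr y=D_v^n(y)$. Hence $\exp^*(v):=\sum_n v^{*n}/n!$ satisfies
\begin{gather}\label{expstar}
 \exp^*(v)=e^{M_v}(\un),\qquad \exp^*(v)\tr y=e^{D_v}(y)\in\g[[t]].
\end{gather}
One may just as well take \eqref{expstar} as the definition of the two left-hand sides. The coproduct and the associativity of $*$ play no part in our proofs.

The next formulas are those of \cite[Propositions~4.4 and~4.5]{ELMM}. We prove them directly.

\begin{Proposition}\label{prop:dictionary}
Let $x\tr y=-[x_+,y]$ for an $R$-matrix $\pi_+$. For $v\in t\g[[t]]$ and $y\in\g$,
\begin{gather*}
 \exp^*(v)\tr y=e^{-v_+}y\,e^{v_+},\qquad \exp^*(v)=e^{v_-}e^{v_+}.
\end{gather*}
\end{Proposition}

\begin{proof}
The derivations $D_x$ and $-\ad_{x_+}$ agree on $\g$, hence on $\U$. Therefore
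\begin{gather*}
 D_v(A)=-v_+A+Av_+,\qquad M_v(A)=v_-A+Av_+ .
\end{gather*}
Left and right multiplications commute, so $e^{D_v}(A)=e^{-v_+}Ae^{v_+}$ and $e^{M_v}(A)=e^{v_-}Ae^{v_+}$. Now use \eqref{expstar}.
\end{proof}

\section{The $\BCH$-recursion and Lie bracket flows}\label{sect:flow}

We come to the main theorem. Its three parts are Proposition~5.3, equation~(5.4) and Theorem~5.4 of \cite{ELMM}.

\begin{Theorem}\label{thm:main}
Let $\pi_+$ be an $R$-matrix on $\g$, let $a_0\in\g$, and let $\chi=\chi(ta_0)$ be defined by \eqref{recursion}. Then the following statements hold.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\exp^*(-\chi)=e^{-ta_0}$.
\item[$(b)$] The series $\chi$ is the unique solution in $t\g[[t]]$ of the Magnus-type equation
\begin{gather}\label{magnus}
 \dot\chi=\dexp^{*-1}_\chi\big(\exp^*(\chi)\tr a_0\big).
\end{gather}
\item[$(c)$] The unique solution in $\U[[t]]$ of $\dot a=a\tr a$, $a(0)=a_0$, is
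\begin{gather*}
 a(t):=\exp^*(\chi)\tr a_0=e^{-\chi_+}a_0\,e^{\chi_+}.
\end{gather*}
It lies in $\g[[t]]$ and solves the Lie bracket flow \eqref{flow}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $g_\pm:=e^{\chi_\pm}$ and $w:=\dexp^*_\chi(\dot\chi)$. Proposition~\ref{prop:dictionary} gives $a=g_+^{-1}a_0\,g_+$ and $\exp^*(-\chi)=(g_+g_-)^{-1}$. So $(a)$ is the factorization $g_+g_-=e^{ta_0}$ of \eqref{fact}.

Differentiating this factorization with Proposition~\ref{prop:key}, we get
\begin{gather*}
 g_+\,w\,g_-=a_0\,g_+g_-,\qquad\text{that is,}\qquad w=a.
\end{gather*}
This is \eqref{magnus}, and it shows that $a\in\g[[t]]$. Proposition~\ref{prop:key} now reads $\dot g_+=g_+a_+$, whence
\begin{gather*}
 \dot a=\frac{d}{dt}\big(g_+^{-1}a_0\,g_+\big)=-a_+a+aa_+=[a,a_+]=a\tr a,\qquad a(0)=a_0.
\end{gather*}
Finally, in either differential equation the coefficient of $t^{n-1}$ expresses the $n$th coefficient of the unknown through the earlier ones. This proves uniqueness.
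\end{proof}

\begin{Remark}
Let $\g$ be finite-dimensional over $\mathbb R$ or $\mathbb C$. The right-hand side of \eqref{magnus} is then an analytic function of $\chi$ near $0$. Cauchy's existence theorem gives an analytic solution vanishing at $t=0$, and by $(b)$ its Taylor series is $\chi$. Hence $\chi$ and $a(t)$ converge for small $|t|$, and $a(t)$ solves \eqref{flow} in the ordinary sense. This convergence is taken as a hypothesis in \cite{ELMM}.
\end{Remark}

\section{Flows in arbitrary post-Lie algebras}\label{sect:general}

Without an $R$-matrix there is no $\BCH$-recursion, but \eqref{magnus} still makes sense, with $\ad^*$ formed from the bracket in \eqref{postLie}. Parts $(a)$ and $(c)$ of Theorem~\ref{thm:main} are known to have counterparts in this setting, see \cite{EM,EMM,MQ}, where the series considered is $-\chi(-ta_0)$. They too follow from Lemma~\ref{lem:dexp}. The roles of $-\pi_+$ and $\pi_-$ are taken over by the representations $D$ and $M$, which appear in \cite{MQ,MQS}.

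\begin{Theorem}
Let $\g$ be a post-Lie algebra, let $a_0\in\g$, and let $\chi\in t\g[[t]]$ be the unique solution of \eqref{magnus}. Then $a:=\exp^*(\chi)\tr a_0$ solves $\dot a=a\tr a$, $a(0)=a_0$, and $\exp^*(-\chi)=e^{-ta_0}$.
\end{Theorem}

\begin{proof}
By \eqref{postLie}, the derivations $[D_x,D_y]$ and $D_{\llbracket x,y\rrbracket}$ agree on $\g$, hence on $\U$. Let $L_x$ be left multiplication by $x$. From $M_x=L_x+D_x$ and $[D_x,L_y]=L_{x\tr y}$ we get $[M_x,M_y]=M_{\llbracket x,y\rrbracket}$ as well. Since $\dexp^*_\chi(\dot\chi)=a$, Lemma~\ref{lem:dexp} for $\mathcal A=\operatorname{End}(\U)$ gives
\begin{gather*}
 \frac{d}{dt}e^{D_\chi}=D_a\,e^{D_\chi},\qquad \frac{d}{dt}e^{-M_\chi}=-e^{-M_\chi}M_a .
\end{gather*}
Applied to $a_0$, the first identity is $\dot a=a\tr a$. Next, the rule $M_x(AB)=M_x(A)B+AD_x(B)$ and the binomial theorem give $e^{-M_\chi}(AB)=e^{-M_\chi}(A)\,e^{-D_\chi}(B)$. So the second identity, applied to $\un$, shows that $Y:=\exp^*(-\chi)$ satisfies
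\begin{gather*}
 \dot Y=-e^{-M_\chi}(\un\cdot a)=-Y\,e^{-D_\chi}(a)=-Ya_0,\qquad Y(0)=\un.
\end{gather*}
Hence $Y=e^{-ta_0}$.
\end{proof}

\section{Conclusions}

The modified classical Yang--Baxter equation enters the proof of Theorem~\ref{thm:main} at a single point. It identifies the left logarithmic derivative of $e^{\chi_+}$ and the right logarithmic derivative of $e^{\chi_-}$ as the components $w_+$ and $w_-$ of one series, $w=\dexp^*_\chi(\dot\chi)$. The Magnus-type equation is then the derivative of the $\BCH$-factorization, and the Lie bracket flow follows by conjugation. No integration to Lie groups and no Hopf algebra structure is required.

\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{AEM}
Al-Kaabi M.J.H., Ebrahimi-Fard K., Manchon D., Post-Lie Magnus expansion and BCH-recursion, \emph{SIGMA} \textbf{18} (2022), 023, arXiv:2108.11103.

\bibitem{BGN}
Bai C., Guo L., Ni X., Nonabelian generalized Lax pairs, the classical Yang--Baxter equation and PostLie algebras, \emph{Comm. Math. Phys.} \textbf{297} (2010), 553--596.

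\bibitem{CI}
Casas F., Iserles A., Explicit Magnus expansions for nonlinear equations, \emph{J. Phys. A} \textbf{39} (2006), 5445--5461.

\bibitem{CN}
Chu M.T., Norris L.K., Isospectral flows and abstract matrix factorizations, \emph{SIAM J. Numer. Anal.} \textbf{25} (1988), 1383--1391.

\bibitem{EGM}
Ebrahimi-Fard K., Guo L., Manchon D., Birkhoff type decompositions and the Baker--Campbell--Hausdorff recursion, \emph{Comm. Math. Phys.} \textbf{267} (2006), 821--845, arXiv:math-ph/0602004.

\bibitem{ELMM}
Ebrahimi-Fard K., Lundervold A., Mencattini I., Munthe-Kaas H.Z., Post-Lie algebras and isospectral flows, \emph{SIGMA} \textbf{11} (2015), 093, arXiv:1505.02436.

\bibitem{ELM}
Ebrahimi-Fard K., Lundervold A., Munthe-Kaas H.Z., On the Lie enveloping algebra of a post-Lie algebra, \emph{J. Lie Theory} \textbf{25} (2015), 1139--1165, arXiv:1410.6350.

\bibitem{EM}
Ebrahimi-Fard K., Mencattini I., Post-Lie algebras, factorization theorems and isospectral flows, in Discrete Mechanics, Geometric Integration and Lie--Butcher Series, Springer, 2018, 231--285, arXiv:1711.02694.

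\bibitem{EMM}
Ebrahimi-Fard K., Mencattini I., Munthe-Kaas H., Post-Lie algebras and factorization theorems, \emph{J. Geom. Phys.} \textbf{119} (2017), 19--33, arXiv:1701.07786.

\bibitem{GKST}
Goncharov M., Kolesnikov P., Sheng Y., Tang R., Formal integration of complete Rota--Baxter Lie algebras and Magnus expansion, arXiv:2404.09261.

\bibitem{JSZ}
Jiang J., Sheng Y., Zhu C., Lie theory and cohomology of relative Rota--Baxter operators, arXiv:2108.02627.

\bibitem{Lax}
Lax P.D., Integrals of nonlinear equations of evolution and solitary waves, \emph{Comm. Pure Appl. Math.} \textbf{21} (1968), 467--490.

\bibitem{Magnus}
Magnus W., On the exponential solution of differential equations for a linear operator, \emph{Comm. Pure Appl. Math.} \textbf{7} (1954), 649--673.

\bibitem{MQ}
Mencattini I., Quesney A., Crossed morphisms, (integration of) post-Lie algebras and the post-Lie Magnus expansion, arXiv:2006.10127.

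\bibitem{MQS}
Mencattini I., Quesney A., Silva P., Post-symmetric braces and integration of post-Lie algebras, arXiv:1907.12081.

\bibitem{ML}
Munthe-Kaas H.Z., Lundervold A., On post-Lie algebras, Lie--Butcher series and moving frames, \emph{Found. Comput. Math.} \textbf{13} (2013), 583--613.

\bibitem{OG}
Oudom J.-M., Guin D., On the Lie enveloping algebra of a pre-Lie algebra, \emph{J. K-Theory} \textbf{2} (2008), 147--167.

\bibitem{STS}
Semenov-Tian-Shansky M.A., What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} \textbf{17} (1983), 259--272.

\bibitem{STS2}
Semenov-Tian-Shansky M.A., Integrable systems and factorization problems, arXiv:nlin/0209057.

\bibitem{Vallette}
Vallette B., Homology of generalized partition posets, \emph{J. Pure Appl. Algebra} \textbf{208} (2007), 699--725.

\end{thebibliography}

\end{document}
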